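\documentclass[11pt]{amsart}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{fullpage,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\tdinv}{\mathrm{tdinv}}
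\newcommand{\maxtdinv}{\mathrm{maxtdinv}}
\newcommand{\pathdinv}{\mathrm{pathdinv}}

\title{A short proof of the geometric interpretation\\ of the Delta Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillespie, Gorsky and Griffin showed that the Borel--Moore homology of their affine $\Delta$-Springer fiber $Y_{n,k}$ has bigraded Frobenius character $\rev_q\,\omega\Delta'_{e_{k-1}}e_n$, and that this character is obtained by Schur skewing from that of a second variety $X_{n,k}$. We give a short proof, in which their lattices of rank $k(n-k+1)$ are replaced by lattices of rank $k$. One linear algebra argument then paves both varieties by affine spaces, and the skewing formula becomes an identity in the Hall algebra. The proof applies to every positive value of the auxiliary parameter $N$, including the values below the stable range.
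\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we reprove the theorem of Gillespie, Gorsky and Griffin \cite{GGG} that finds the symmetric function of the Delta Conjecture in the homology of a variety, along with its companion for the Rational Shuffle Theorem. Throughout, $1\le k\le n$ and
\[
d=n-k,\qquad m=n-k+1,\qquad K=km,\qquad\text{so that}\quad K-n=(k-1)d.
\]
The varieties of \cite{GGG} parametrize lattices of rank $K$ over $\bC[[\epsilon]]$ that are stable under an operator $\gamma$. We exchange the roles of $\epsilon$ and $\gamma$. This produces lattices of rank $k$ over $O=\bC[[\gamma]]$ that are constrained only by inclusions. The table shows the outcome, with $L'$ a varying lattice in $O^{k-1}$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Degree & Symmetric function & Variety & Lattices of rank $k$\\
\hline
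$K$ & $E_{K,k}\cdot 1$ & $X_{n,k,N}$ & $O\oplus L'\supset L_1\supset\cdots\supset\gamma^m(L'\oplus O)$\\
\hline
$n$ & $\Delta'_{e_{k-1}}e_n$ & $Y_{n,k,N}$ & $\gamma^d(O\oplus L')\subset L_1\supset\cdots\supset\gamma^m(L'\oplus O)$\\
\hline
\end{tabular}
\end{center}

\subsection{Affine Springer fibers and the Delta Conjecture}

Let $V=\bC[[\epsilon]]^K$ with basis $\be_1,\dots,\be_K$, and put $\be_{i+K}=\epsilon\be_i$. The \textbf{leading term} of a vector is its nonzero term of least index. A \textbf{lattice} in $V$ is a $\bC[[\epsilon]]$-submodule of finite codimension. It is \textbf{standard} if it contains a vector with leading term $\be_1$. For $N\ge0$, define a $\bC[[\epsilon]]$-linear operator $\gamma=\gamma_N$ by
\[
\gamma\be_i=\be_{i+k}\ \ (1\le i\le K-k),\qquad
\gamma\be_i=\be_{i+k+1}\ \ (K-k<i<K),\qquad
\gamma\be_K=\epsilon^{N+1}\be_1 .
\]

\begin{defn}[\cite{GGG}]
The variety $X_{n,k,N}$ consists of the flags $\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_K=\epsilon\Lambda_0$ of $\gamma$-stable lattices in $V$ with $\Lambda_0$ standard and $\dim\Lambda_0/\Lambda_i=i$. The \textbf{affine $\Delta$-Springer fiber} $Y_{n,k,N}$ consists of the partial flags $\Lambda_0\supset\Lambda_{K-n}\supset\Lambda_{K-n+1}\supset\dots\supset\Lambda_K=\epsilon\Lambda_0$ with the same properties and with $\gamma^d\Lambda_0\subset\Lambda_{K-n}$.
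\end{defn}

The requirement that $\Lambda_0$ be a standard lattice in $V$ is the lattice form of the unions of Schubert cells $C$ and $C'$ in \cite{GGG}. For any variety $Z$ of such flags, let $Z^j$ be the open and closed locus where $\dim V/\Lambda_0=j$. This is the part of $Z$ in the $j$th component of the partial affine flag variety. We write
\[
\Hilb(Z)=\sum_{i,j}q^{i/2}t^j\dim H_i^{\BM}(Z^j;\bQ),
\]
and $\Frob(Z)$ for the bigraded Frobenius character when a symmetric group acts on these spaces. For a polynomial $f$ of degree $\delta$ in $q$, put $\rev_qf=q^\delta f(q^{-1},t)$.

\begin{thm}\label{thm:X}~
\begin{enumerate}[(a)]
\item The variety $X_{n,k,N}$ is the same for all $N\ge k$. For $N\ge1$ it has an affine paving whose cells are indexed by $(K,k)$ parking functions.
\item The group $S_K$ acts on $H_*^{\BM}(X_{n,k,N})$ for every $N\ge0$, and for $N\ge1$
\[
\Frob(X_{n,k,N})=\rev_q\,\omega(E_{K,k}\cdot1).
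\]
\end{enumerate}
\end{thm}

The main theorem is the following.

\begin{thm}\label{thm:Y}
The variety $Y_{n,k,N}$ is the same for all $N\ge k$. For every $N\ge1$ it has an affine paving, and $S_n$ acts on its Borel--Moore homology in such a way that
\begin{enumerate}[(a)]
\item $q^{\binom{k-1}{2}(n-k)}\,\Frob(Y_{n,k,N})=s_{(n-k)^{k-1}}^{\perp}\,\Frob(X_{n,k,N})$, and
\item $\Frob(Y_{n,k,N})=\rev_q\,\omega(\Delta'_{e_{k-1}}e_n)$.
\end{enumerate}
\end{thm}

For $N\ge k$ these are Theorems 1.3 and 1.6 of \cite{GGG}, which extend the work of Hikita \cite{Hikita} on the case $k=n$. The paving of $Y_{n,k,N}$ and the results for $1\le N<k$ are not in \cite{GGG}.

\subsection{Earlier work}

The only earlier proof that we know is the one in \cite{GGG}. It paves $X_{n,k,N}$ by solving explicit equations in the Schubert cells of $\mathrm{GL}_K$, using $\gamma$-restricted affine permutations and a two-dimensional torus. It then reaches $Y_{n,k,N}$ through the intersection cohomology of partial resolutions of the nilpotent cone \cite{BM} and a rational smoothness result of \cite{GG}. Finally, it identifies the character by combining the Rational Shuffle Theorem \cite{Mellit} with the skewing formula of \cite{GGG1}.

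Our proof of Theorem \ref{thm:Y} needs none of these steps. Besides textbook facts on Hall--Littlewood polynomials, it quotes two results. The first is the existence of the Springer action with its usual parabolic invariants, which \cite{GGG} uses as well. The second, needed only in (b), is the combinatorial formula for $\Delta'_{e_{k-1}}e_n$ given by the Rise Delta Theorem \cite{BHMPS,DM}. By \cite{GGG1}, that formula is a consequence of the two symmetric function identities quoted in \cite{GGG}. We use the Rational Shuffle Theorem only for Theorem \ref{thm:X}(b).

Several of our ideas have precedents. Paving an affine Springer fiber by linearizing its equations along Iwahori orbits is the method of Goresky, Kottwitz and MacPherson \cite{GKM}. It was recently applied to a different family of non-coprime affine Springer fibers in \cite{BAHM}; see also \cite{KO}. Standard modules, and their rescaling by units, are familiar from compactified Jacobians; see for example \cite{CP}. The encoding of a path by a sequence and its shift is as in \cite{BHMPS}. Griffin \cite{Griffin} computed the characters of $\Delta$-Springer fibers by counting points. The skewing formula for those fibers is due to Gillespie and Griffin \cite{GG}, and the complementation in our Proposition \ref{prop:count} is a Hall--Littlewood version of the one in \cite{GGG1}. The argument for independence of $N$ and the recovery of the character from partial flags follow \cite{GGG}. The new steps are the reduction to rank $k$ and the resulting common treatment of the two varieties.

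\subsection{Organization of the paper}

Section \ref{sec:background} collects the symmetric function results that we quote, and Section \ref{sec:comb} proves the counting identities behind the cell dimensions. Section \ref{sec:geometry} carries out the reduction to rank $k$. In Section \ref{sec:springer} we define the symmetric group actions and prove the skewing formula over finite fields. In Section \ref{sec:paving} we construct the pavings and deduce both theorems.

\subsection{Future directions}

Problem 1.12 of \cite{GGG} asks for the two characters when $0\le N<k$. The theorems above answer it except at $N=0$, which we do not treat. That case behaves differently. For $n=k=2$ and $N=0$, the lattice generated by $\be_1+\be_2$ and $\epsilon^j(\be_1-\be_2)$ is standard and $\gamma$-stable for every $j$, so there are infinitely many components.

\section{Notation and Background}\label{sec:background}

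\subsection{Symmetric functions}

We follow \cite{Macdonald}. Thus $\langle\,,\rangle$ is the Hall inner product, $s_\lambda^\perp$ is adjoint to multiplication by $s_\lambda$, and $\langle h_\eta,f\rangle$ is the coefficient of $x^\eta$ in $f$. In $k$ variables, the Hall--Littlewood polynomial $P_\mu$ vanishes if $\ell(\mu)>k$. The others form a basis of the symmetric polynomials and are given by
\begin{equation}\label{eq:HL}
P_\mu(x_1,\dots,x_k;z)=\sum_{w\in S_k/\mathrm{Stab}(\mu)}w\Big(x^\mu\prod_{\mu_i>\mu_j}\frac{x_i-zx_j}{x_i-x_j}\Big).
\end{equation}
At $z=0$ they are the Schur polynomials \cite[III.2]{Macdonald}. For a prime power $q$, put
\[
u_\mu=q^{-\mathsf n(\mu)}P_\mu(x;q^{-1}),\qquad \mathsf n(\mu)=\sum_i(i-1)\mu_i,
\]
and let $\{\widetilde H_\nu\}$ be the basis dual to $\{u_\mu\}$.

\begin{thm}[{\cite[III (3.4) and III.4, Example 1]{Macdonald}}]\label{thm:Hall}
Let $M$ be a finite $\bF_q[[\gamma]]$-module of Jordan type $\nu$. The number of chains of submodules $M=M_0\supset\dots\supset M_p=0$ with $M_{i-1}/M_i$ of type $\mu^i$ is $\langle u_{\mu^1}\cdots u_{\mu^p},\widetilde H_\nu\rangle$. Moreover, $\sum_{|\mu|=r}u_\mu=h_r$.
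\end{thm}

\subsection{Stacked and rational parking functions}

We describe both kinds of parking function in one notation. Let $\bN=\{0,1,2,\dots\}$. A \textbf{$k$-invariant set} is a cofinite subset of $\bN$ that is closed under adding $k$. Such a set has the form
\[
S(\alpha_0,\dots,\alpha_{k-1})=\{jk+r: 0\le r<k,\ j\ge\alpha_r\},\qquad \alpha_r\in\bN,
\]
and its \textbf{generators} are the numbers $\alpha_rk+r$.

\begin{defn}
Let $\tau=(\tau_0,\dots,\tau_{k-1})$ be a sequence of positive integers. A \textbf{$\tau$-path} is a sequence $c=(c_0,\dots,c_k)$ in $\bN$ with $c_0=c_k=0$ and $c_r\le c_{r+1}+\tau_r$. Its \textbf{area} is $|c|=\sum c_r$. We attach to it the sets
\begin{equation}\label{eq:AB}
A=S(c_0,\dots,c_{k-1})\ \supset\ B=S(c_1+\tau_0,\dots,c_k+\tau_{k-1}).
\end{equation}
\end{defn}

Draw $c$ as the lattice path from $(0,0)$ to $(k,|\tau|)$ whose east step in column $r$ has height $\tau_0+\dots+\tau_r+c_{r+1}$, for $0\le r<k$. Give the number $jk+r$ to the box in column $r$ whose bottom edge has height $\tau_0+\dots+\tau_{r-1}+j$. The boxes just to the right of the north steps are then the elements of $A\setminus B$. For $|\tau|=n$ we get the paths above the stack with column heights $\tau$. For $\tau=(m^k)$ we get the $(K,k)$ Dyck paths.

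A pair of integers $(a,b)$ is \textbf{attacking} if $0<b-a<k$. A labeling $f:A\setminus B\to\bZ_{>0}$ is \textbf{strict} if $f(a)<f(a+k)$ whenever both are defined, and \textbf{weak} if $f(a)\le f(a+k)$ instead. Put $x^f=\prod_a x_{f(a)}$. Let $\maxtdinv$ be the number of attacking pairs in $A\setminus B$. Let $\tdinv(f)$ count those with $f(a)<f(b)$, and let $\tdinv'(f)$ count those with $f(a)\le f(b)$.

\begin{thm}[Rise Delta Theorem \cite{BHMPS,DM}]\label{thm:Delta}
We have
\[
\Delta'_{e_{k-1}}e_n=\sum t^{|c|}q^{\tdinv(f)}x^f,
\]
summed over all $\tau$ with $|\tau|=n$, all $\tau$-paths $c$, and all strict labelings $f$.
\end{thm}

This is the form in terms of stacks given in \cite[Proposition 3.2]{HRW}. There the box $jk+r$ is said to have height $j$, and $\tdinv$ is called $\mathrm{hdinv}$.

Now let $\tau=(m^k)$. For a box above the path, $\arm$ and $\leg$ count the boxes between it and the path in its row and in its column. Let $\pathdinv$ be the number of boxes above the path with $m\cdot\arm-1\le\leg<m\cdot\arm+m$. Put $\dinv=\pathdinv+\tdinv-\maxtdinv$, and define $\dinv'$ in the same way from $\tdinv'$. A \textbf{$(K,k)$ parking function} is an $(m^k)$-path with a strict labeling that uses each of $1,\dots,K$ once. We normalize the elliptic Hall algebra element $E_{K,k}$ as in \cite{GGG}.

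\begin{thm}[Rational Shuffle Theorem \cite{BGLX,Mellit}]\label{thm:shuffle}
We have $E_{K,k}\cdot1=\sum t^{|c|}q^{\dinv(f)}x^f$, summed over all $(m^k)$-paths $c$ and all strict labelings $f$.
\end{thm}

The next lemma is the usual superization argument \cite{HHLRU}.

\begin{lem}\label{lem:omega}
Applying $\omega$ to either sum replaces strict labelings by weak ones and $\tdinv$ by $\tdinv'$.
\end{lem}

\begin{proof}
Standardize strict labelings by breaking ties in decreasing order of the boxes, and weak labelings by breaking ties in increasing order. The first rule preserves $\tdinv$, and the second turns $\tdinv'$ into $\tdinv$. The strict labelings with standardization $g$ sum to the fundamental quasisymmetric function indexed by $\{i:g^{-1}(i)<g^{-1}(i+1)\}$. The weak ones sum to the function indexed by the complementary set. On symmetric functions, complementing these index sets is $\omega$.
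\end{proof}

\section{Combinatorics of $k$-invariant sets}\label{sec:comb}

For any $k$-invariant sets $A$ and $B$, put
\[
[B,A]=\#\{(a,b)\text{ attacking}: a\in B,\ b\notin A\}=\sum_{e=1}^{k-1}|(B+e)\setminus A|.
\]
Now fix a $\tau$-path, with $A$ and $B$ as in \eqref{eq:AB}. A weak labeling $f$ with values in $\{1,\dots,\ell\}$ is the same as a chain of $k$-invariant sets $A=A_0\supset\dots\supset A_\ell=B$, by the rule $f^{-1}(i)=A_{i-1}\setminus A_i$. Define
\[
D(f)=\sum_{i=1}^{\ell}\big([A_{i-1},A_{i-1}]-[A_i,A_{i-1}]\big).
\]
This counts the attacking pairs $(a,b)$ with $a\in A\setminus B$ such that either $b\notin A$, or $b\in A\setminus B$ and $f(b)<f(a)$. Hence
\begin{equation}\label{eq:D}
D(f)+\tdinv'(f)=[A,B]-[B,B]=[A,A]-[B,A]+\maxtdinv,
\end{equation}
because all three expressions count the attacking pairs with $a\in A\setminus B$ and $b\notin B$.

\begin{lem}\label{lem:dimY}
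Suppose $|\tau|=n$. Put $B'=S(c_1+1,\dots,c_k+1)$ and $\delta_Y=\sum_{e=1}^{k-1}(n-e)$. Then
\[
D(f)+[B,B]-[B,B']=\delta_Y-\tdinv'(f).
\]
\end{lem}

\begin{proof}
By \eqref{eq:D} we must show that $[A,B]-[B,B']=\delta_Y$. We have $B\subset B'=(A\setminus\{0\})+k-1$, so every $a\in B$ is at least $k$. For such $a$ and $e\ge1$, it follows that $a+e\in B'$ if and only if $a\in A+(k-1-e)$. Therefore
\[
[B,B']=\sum_{e=0}^{k-2}|B\setminus(A+e)|=\sum_{e=1}^{k-1}|B\setminus(A+e)|,
\]
since the terms $e=0$ and $e=k-1$ both vanish. It remains to observe that
\[
|(A+e)\setminus B|-|B\setminus(A+e)|=|\bN\setminus B|-|\bN\setminus(A+e)|=n-e.\qedhere
\]
\end{proof}

The next lemma is needed only for Theorem \ref{thm:X}(b). It is a form of an identity of Gorsky and Mazin \cite{GM} that also appears in \cite{GGG}.

\begin{lem}\label{lem:dimX}
Suppose $\tau=(m^k)$, and put $\delta_X=m\binom k2$. Then $D(f)=\delta_X-\dinv'(f)$.
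\end{lem}

\begin{proof}
By \eqref{eq:D} we must show that $\pathdinv=\delta_X-[A,A]+[B,A]$. Write $y_+=\max(y,0)$. Sorting attacking pairs by their residues modulo $k$ gives
\begin{equation}\label{eq:pairs}
[S(\beta),S(\alpha)]=\sum_{0\le r<s<k}\big((\alpha_s-\beta_r)_++(\alpha_r-\beta_s-1)_+\big).
\end{equation}
The boxes above the path in column $i-1$ lie in the rows of the boxes $jk+s\in A\setminus B$ with $s\ge i$. Such a box has arm $s-i$ and leg $m(s-i)+j-c_i$, so it is counted exactly when $c_i-1\le j<c_i+m$. Here $j$ ranges over $c_s\le j<c_{s+1}+m$. Removing the values that are too small or too large, we get
\begin{align*}
\pathdinv=\sum_{1\le i\le s<k}\Big((c_{s+1}+m-c_s)&-\big((c_i-c_s-1)_++(c_{s+1}-c_i)_+\big)\\
&+\big((c_i-c_{s+1}-m-1)_++(c_s-c_i-m)_+\big)\Big).
\end{align*}
The first group of terms telescopes to $\delta_X-|c|$. By \eqref{eq:pairs}, the second group sums to $[A,A]-|c|$ and the third to $[B,A]$. In these two comparisons, the terms of $[A,A]$ with $r=0$ give $|c|$, and all other unmatched terms vanish because $c_0=c_k=0$ and $0\le c_s\le c_{s+1}+m$.
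\end{proof}

\section{Affine $\Delta$-Springer fibers}\label{sec:geometry}

In this section we replace $\bC$ by an arbitrary field $\bF$.

\subsection{Partial flags}

From now on we number the members of a flag consecutively. For $\theta=(\theta_1,\dots,\theta_p)\in\bN^p$ with sum $K$, let $X_\theta$ be the variety of flags of $\gamma$-stable lattices
\[
V\supset\Lambda_0\supset\dots\supset\Lambda_p=\epsilon\Lambda_0,\qquad \Lambda_0\text{ standard},\qquad\dim\Lambda_{i-1}/\Lambda_i=\theta_i .
\]
To \textbf{mark} a step $i$ with $\theta_i=K-n$ is to impose the condition $\gamma^d\Lambda_{i-1}\subset\Lambda_i$.

\begin{defn}
For a composition $\eta$ of $n$, define $Y_\eta\subset X_{(K-n,\eta)}$ by marking the first step, and $Y^*_\eta\subset X_{(\eta,K-n)}$ by marking the last step.
\end{defn}

Thus $X_{n,k,N}=X_{(1^K)}$ and $Y_{n,k,N}=Y_{(1^n)}$. We introduce $Y^*_\eta$ because its cells will match the terms of Theorem \ref{thm:Delta}.

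Let $\ini(\Lambda)$ be the set of indices of the leading terms of vectors in $\Lambda$. A \textbf{stratum} of $X_\theta$, $Y_\eta$ or $Y^*_\eta$ is a locus on which all the sets $\ini(\Lambda_i)$ are prescribed. The strata are the intersections with the Schubert cells of the partial affine flag variety, so they can be ordered with all initial unions closed.

\subsection{Stabilization}

We make $V$ into a commutative ring by writing
\[
V=\bF[[\epsilon]][\gamma,T]\big/(\gamma^m-\epsilon T,\ T^k-\epsilon^N),\qquad \be_{jk+r+1}=\gamma^jT^r\quad(0\le j<m,\ 0\le r<k).
\]
Multiplication by $\gamma$ is then the operator $\gamma_N$, and $\gamma^K=\epsilon^{k+N}$. Since $\gamma^{rm+j}=\epsilon^r\gamma^jT^r$, the subring $R=\bF[[\epsilon]][\gamma]$ is the closed span of the basis vectors $\epsilon^i\gamma^jT^r$ with $i\ge r$. In particular, $\epsilon^{k-1}V\subset R$.

Except in Section \ref{sec:action}, we now assume $N\ge1$. Then each of $\epsilon$, $\gamma$ and $T$ sends every $\be_i$ to a basis vector of larger index. Consequently, an element $v$ with leading term $\be_1=1$ is a unit, and multiplication by $v$ preserves leading terms. As it commutes with $\epsilon$ and $\gamma$, it preserves every stratum.

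\begin{lem}\label{lem:stable}
Every standard $\gamma$-stable lattice contains $\epsilon^{k-1}V$. The varieties $X_{n,k,N}$ and $Y_{n,k,N}$ are the same for all $N\ge k$.
\end{lem}

\begin{proof}
Such a lattice $\Lambda_0$ contains a unit $v$, so it contains $vR\supset v\epsilon^{k-1}V=\epsilon^{k-1}V$. For $N,N'\ge k$ we have $(\gamma_N-\gamma_{N'})V\subset\epsilon^kV\subset\epsilon\Lambda_0$. So $\gamma_{N'}$ also preserves $\Lambda_0$, and it acts on $\Lambda_0/\epsilon\Lambda_0$ as $\gamma_N$ does.
\end{proof}

\subsection{Reduction to rank $k$}

Let $O=\bF[[\gamma]]$, and let $W=O^k$ have basis $w_0,\dots,w_{k-1}$. Put $w_{a+k}=\gamma w_a$, and define leading terms using these indices. For an $O$-submodule $L\subset W$ of finite codimension, $\ini(L)$ is a $k$-invariant set. Define
\[
\phi:W\to W,\qquad \phi(y_0,\dots,y_{k-1})=\gamma^m(y_1,\dots,y_{k-1},y_0).
\]

\begin{defn}
Fix one of the varieties $X_\theta$, $Y_\eta$, $Y^*_\eta$, with step sizes $\theta_1,\dots,\theta_p$. A chain of $k$-invariant sets $A_0\supset\dots\supset A_p$ is \textbf{admissible} if
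\begin{itemize}
\item $A_0=S(c_0,\dots,c_{k-1})$ and $A_p=S(c_1+m,\dots,c_k+m)$, where $c_0=c_k=0$;
\item $|A_{i-1}\setminus A_i|=\theta_i$ for all $i$, and $A_{i-1}+dk\subset A_i$ if step $i$ is marked.
\end{itemize}
For such a chain, let $Z(A_\bullet)$ be the variety of chains of $O$-submodules $W\supset L_0\supset\dots\supset L_p=\phi L_0$ with $w_0\in L_0$ and $\ini(L_i)=A_i$, and with $\gamma^dL_{i-1}\subset L_i$ if step $i$ is marked.
\end{defn}

\begin{prop}\label{prop:reduce}
The strata are isomorphic to the varieties $\bA^{|c|}\times Z(A_\bullet)$, one for each admissible chain. On the stratum of $A_\bullet$ we have $\dim V/\Lambda_0=|c|$, and $\gamma$ has at most $k$ Jordan blocks on $\Lambda_0/\epsilon\Lambda_0$.
\end{prop}

\begin{proof}
Let $\Sigma$ be a stratum, let $\Sigma^\circ\subset\Sigma$ be the locus where $1\in\Lambda_0$, and let $G=\bZ_{>0}\setminus\ini(\Lambda_0)$. For each flag in $\Sigma$, row reduction gives a unique $v\in\Lambda_0$ of the form $1+\sum_{i\in G}v_i\be_i$. The map $\Lambda_\bullet\mapsto(v,v^{-1}\Lambda_\bullet)$ is an isomorphism
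\[
\Sigma\cong\bA^{|G|}\times\Sigma^\circ,\qquad |G|=\dim V/\Lambda_0,
\]
with inverse $(v,\Lambda_\bullet)\mapsto v\Lambda_\bullet$. It does not change the Jordan type of $\gamma$ on $\Lambda_0/\epsilon\Lambda_0$.

On $\Sigma^\circ$ every $\Lambda_i$ contains $\epsilon R$. Consider the $O$-linear map
\[
\pi:W\to V/\epsilon R,\qquad w_r\mapsto T^r\quad(0\le r<k).
\]
We have $\pi\phi=\epsilon\pi$. Indeed, on $w_r$ with $0<r<k$ this is the relation $\gamma^mT^{r-1}=\epsilon T^r$. On $w_0$ both sides vanish, since $\gamma^mT^{k-1}=\epsilon^{N+1}\in\epsilon R$.

Let $j\ge0$ and $0\le r<k$, and put $i=\lfloor j/m\rfloor$. If $r+i<k$, then
\[
\pi(w_{jk+r})=\epsilon^i\gamma^{j-im}T^{r+i}=\be_{jk+r+i+1}.
\]
This lists the basis vectors outside $\epsilon R$, each once, in the same order as the $w_{jk+r}$. If $r+i\ge k$, then $w_{jk+r}$ is an $O$-multiple of $\gamma^{m(k-r)}w_r=\phi^{k-r}w_0$, which $\pi$ kills. So $\pi$ is onto, and its kernel is the monomial submodule generated by $\phi w_0,\dots,\phi^kw_0$.

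Taking preimages therefore matches the $\gamma$-stable lattices $\Lambda\supset\epsilon R$ with the $\phi$-stable $O$-submodules $L\supset\ker\pi$. The sets $\ini(\Lambda)$ and $\ini(L)$ determine each other, and $\dim V/\Lambda=\dim W/L$. If $L_0$ is any $\phi$-stable submodule containing $w_0$, then $\phi L_0\supset\ker\pi$, so $\phi L_0$ is the preimage of $\epsilon\Lambda_0$. Thus the flags with $1\in\Lambda_0$ correspond exactly to the chains $L_0\supset\dots\supset L_p=\phi L_0$ with $w_0\in L_0$, and the markings correspond as well.

Finally, $w_0\in L_0$ means that $L_0=O\oplus L'$ with $L'\subset O^{k-1}$. Then $L_p=\gamma^m(L'\oplus O)$, so the sets $\ini(L_i)$ form an admissible chain. The module $\Lambda_0/\epsilon\Lambda_0\cong L_0/L_p$ is a quotient of a free $O$-module of rank $k$, which gives the last claim.
\end{proof}

\begin{example}
Let $n=3$ and $k=2$. Then $L'=\gamma^jO$ with $j\in\{0,1,2\}$, and $L_0/\phi L_0$ has Jordan type $(2+j,2-j)$. The marked step of $Y_{(3)}$ chooses a hyperplane containing the image of $\gamma$. Hence $Y_{(3)}\cong\mathbb P^1\sqcup(\bA^1\times\mathbb P^1)\sqcup\bA^2$ and $\Hilb(Y_{(3)})=1+q+t(q+q^2)+t^2q^2$. Its reversal $q^2+q+qt+t+t^2$ is the coefficient of $s_{111}$ in $\Delta'_{e_1}e_3$.
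\end{example}

\section{Springer theory and point counts}\label{sec:springer}

\subsection{Springer action}\label{sec:action}

Here $\bF=\bC$ and $N\ge0$. For a composition $\eta$ of $r$, consider the pairs consisting of a nilpotent operator on $\bC^r$ and a partial flag of type $\eta$ that it preserves. Let $\rho_\eta$ be the projection from these pairs to the nilpotent cone.

\begin{thm}[{\cite[\S\S2.6--2.7]{BM}}]\label{thm:Springer}
The group $S_r$ acts on the $\mathrm{GL}_r$-equivariant complex $R\rho_{(1^r)*}\bQ$, and the $S_\eta$-invariant summand is isomorphic to $R\rho_{\eta*}\bQ$.
\end{thm}

By equivariance, these complexes pull back to any variety that carries a vector bundle of rank $r$ with a nilpotent endomorphism. Let $Z_\eta$ be the variety of stable flags of type $\eta$ in the fibers of the bundle. By proper base change, $S_r$ acts on $H_c^*(Z_{(1^r)})$ with $S_\eta$-invariants $H_c^*(Z_\eta)$. By duality the same holds for Borel--Moore homology.

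The operator $\gamma$ is nilpotent on $\Lambda_0/\epsilon\Lambda_0$, since $\gamma^K=\epsilon^{k+N}$. So we may use the bundle $\Lambda_0/\epsilon\Lambda_0$ of rank $K$ on $X_{(K)}$, and the bundle $\Lambda_1/\epsilon\Lambda_0$ of rank $n$ on $Y_{(n)}$. This gives the actions of $S_K$ and $S_n$ in Theorems \ref{thm:X} and \ref{thm:Y}. For compositions $\theta$ of $K$ and $\eta$ of $n$, they satisfy
\begin{equation}\label{eq:inv}
\langle h_\theta,\Frob(X_{n,k,N})\rangle=\Hilb(X_\theta),\qquad
\langle h_\eta,\Frob(Y_{n,k,N})\rangle=\Hilb(Y_\eta).
\end{equation}

\subsection{The skewing formula over a finite field}

Now let $\bF=\bF_q$ and $N\ge1$. Write $\#Z$ for the sum of $t^{\dim V/\Lambda_0}$ over the $\bF_q$-points of $Z$. Let $\nu(\Lambda)$ be the Jordan type of $\gamma$ on $\Lambda/\epsilon\Lambda$, and put
\[
\Phi=\sum_{\Lambda\in X_{(K)}(\bF_q)}t^{\dim V/\Lambda}\,\widetilde H_{\nu(\Lambda)} .
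\]
These sums are finite by Lemma \ref{lem:stable}.

\begin{prop}\label{prop:count}
We have $\#X_\theta=\langle h_\theta,\Phi\rangle$ and
\[
\#Y_\eta=\#Y^*_\eta=q^{-d\binom{k-1}{2}}\big\langle h_\eta,\ s_{(d^{k-1})}^\perp\Phi\big\rangle .
\]
\end{prop}

\begin{proof}
Let $g=\sum u_\mu$, summed over the partitions $\mu$ of $(k-1)d$ with $\mu_1\le d$. Theorem \ref{thm:Hall} gives
\[
\#X_\theta=\langle h_\theta,\Phi\rangle,\qquad \#Y_\eta=\langle g\,h_\eta,\Phi\rangle=\langle h_\eta\, g,\Phi\rangle=\#Y^*_\eta .
\]
Every $\nu(\Lambda)$ has at most $k$ parts by Proposition \ref{prop:reduce}, so $\langle f,\Phi\rangle$ depends only on $f(x_1,\dots,x_k)$. It therefore suffices to compute $g$ in $k$ variables.

The partitions $\mu$ that survive are the complements, in the rectangle $(d^k)$, of the partitions $\lambda$ of $d$ with at most $k$ parts. From $\mu_i=d-\lambda_{k+1-i}$ and \eqref{eq:HL} we get
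\[
\mathsf n(\mu)=\mathsf n(\lambda)+d\tbinom{k-1}{2},\qquad P_\mu(x;z)=(x_1\cdots x_k)^dP_\lambda(x_1^{-1},\dots,x_k^{-1};z).
\]
Summing over $\lambda$ gives
\[
q^{d\binom{k-1}{2}}g(x_1,\dots,x_k)=(x_1\cdots x_k)^d\,h_d(x_1^{-1},\dots,x_k^{-1})=s_{(d^{k-1})}(x_1,\dots,x_k).
\]
The last equality is the case $z=0$, $\lambda=(d)$ of the formula for $P_\mu$.
\end{proof}

\section{Affine pavings}\label{sec:paving}

\subsection{The cells}

The field $\bF$ is again arbitrary.

\begin{lem}\label{lem:linear}
Let $f_1,\dots,f_s$ be weighted homogeneous polynomials in $r$ variables of positive weights. If their linear parts are linearly independent, then their common zero locus is isomorphic to $\bA^{r-s}$.
\end{lem}

\begin{proof}
Add $r-s$ of the variables to the list so that the linear parts form a basis. A variable of weight $e$ is then a linear combination of the listed polynomials of weight $e$, plus a polynomial in variables of smaller weight. By induction on $e$, the $r$ listed polynomials generate the polynomial ring. Hence they form a coordinate system.
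\end{proof}

Let $\fu$ be the space of $k\times k$ matrices over $O$ that are strictly lower triangular modulo $\gamma$. For $b>a\ge0$, let $E_{b,a}=E_{b+k,a+k}$ be the matrix with a single nonzero entry that sends $w_a$ to $w_b$. These matrices form a topological basis of $\fu$. We give $E_{b,a}$ the \textbf{weight} $b-a>0$, so that weights add under multiplication.

For a $k$-invariant set $A$, let $W_A$ be the submodule generated by the $w_a$ with $a\in A$. For $B\subset A$ we have
\[
\fu=\fs(B,A)\oplus\fu(B,A),\qquad \fs(B,A)=\{\xi\in\fu:\xi W_B\subset W_A\},
\]
where $\fu(B,A)$ is spanned by the $E_{b,a}$ with $a$ a generator of $B$ and $b\notin A$. Replacing $a$ by the largest integer below $b$ in its residue class matches these with the attacking pairs counted by $[B,A]$. Hence $\dim\fu(B,A)=[B,A]$.

A submodule $L$ with $\ini(L)=A$ has a unique $O$-basis of the form $w_a+\sum_{b>a,\,b\notin A}\xi_{b,a}w_b$, where $a$ runs over the generators of $A$, and the scalars $\xi_{b,a}$ are arbitrary. In other words, $\xi\mapsto(1+\xi)W_A$ identifies $\fu(A,A)$ with the Schubert cell $\{L:\ini(L)=A\}$.

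\begin{thm}\label{thm:cells}
For every admissible chain, the stratum $\bA^{|c|}\times Z(A_\bullet)$ is an affine space of dimension $\sum_{i=1}^p\big([A_{i-1},A_{i-1}]-\kappa_i\big)$, where
\[
\kappa_i=\begin{cases}[A_i,A_{i-1}]&\text{if step $i$ is unmarked,}\\ [A_{i-1}+dk,A_i]&\text{if step $i$ is marked.}\end{cases}
\]
\end{thm}

\begin{proof}
\textbf{Step 1: the unknowns.} For $0\le i<p$, write $L_i=(1+\xi_i)W_{A_i}$ with $\xi_i\in\fu(A_i,A_i)$. The first row of $\xi_0$ is zero because $A_0\supset k\bN$. The condition $w_0\in L_0$ says that the $|c|$ coordinates in its first column vanish. Thus $\xi_0=0\oplus\xi'$ for a square matrix $\xi'$ of size $k-1$. Since $\phi\circ(0\oplus\xi')=(\xi'\oplus0)\circ\phi$ and $\phi W_{A_0}=W_{A_p}$, we get
\[
L_p=(1+\xi_p)W_{A_p},\qquad\text{where }\xi_p=\xi'\oplus0 .
\]
There are $\sum_{i<p}[A_i,A_i]-|c|$ unknowns. Each has the weight of the basis matrix that it multiplies, and this weight is the same in $\xi_0$ as in $\xi_p$.

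\textbf{Step 2: the equations.} At an unmarked step, the inclusion $L_i\subset L_{i-1}$ says that
\[
(1+\xi_{i-1})^{-1}(1+\xi_i)-1\in\fs_i:=\fs(A_i,A_{i-1}).
\]
At a marked step, the inclusion $\gamma^dL_{i-1}\subset L_i$ says that
\[
(1+\xi_i)^{-1}(1+\xi_{i-1})-1\in\fs_i:=\fs(A_{i-1}+dk,A_i).
\]
In the marked case the inclusion $L_i\subset L_{i-1}$ follows automatically: the module $L_i/\gamma^dL_{i-1}$ has dimension $kd-(k-1)d=d$, so it is killed by $\gamma^d$.

Step $i$ therefore imposes $\kappa_i=\dim\fu/\fs_i$ weighted homogeneous equations, whose linear part is $\pm(\xi_i-\xi_{i-1})$ modulo $\fs_i$. In both cases,
\begin{equation}\label{eq:stab}
\text{every element of $\fu$ that preserves $W_{A_{i-1}}$ or $W_{A_i}$ lies in $\fs_i$.}
\end{equation}

\textbf{Step 3: the linear parts are independent.} By Lemma \ref{lem:linear}, it remains to solve
\begin{equation}\label{eq:lin}
\xi_i-\xi_{i-1}\equiv\zeta_i\pmod{\fs_i},\qquad 1\le i\le p,
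\end{equation}
for arbitrary $\zeta_1,\dots,\zeta_p\in\fu$.

A matrix supported in the first row maps $W$ into $Ow_0\subset W_{A_0}$. A matrix supported in the last row maps $W_{A_p}\subset\gamma^mW$ into $\gamma^mOw_{k-1}\subset W_{A_p}$. By \eqref{eq:stab}, we may change the first row of $\zeta_1$ and the last row of $\zeta_p$ freely within $\fu$. Every diagonal of a square matrix meets its first or its last row. So we may assume that the entries of $\zeta=\zeta_1+\dots+\zeta_p$ sum to zero along each diagonal. Taking partial sums along the diagonals then gives a matrix $\xi'$ with $0\oplus\xi'\in\fu$ and
\[
\zeta=(\xi'\oplus0)-(0\oplus\xi').
\]
The matrices $\xi_i=(0\oplus\xi')+\zeta_1+\dots+\zeta_i$ satisfy \eqref{eq:lin}, with $\xi_0=0\oplus\xi'$ and $\xi_p=\xi'\oplus0$.

Finally, for each $i<p$ we delete the component of $\xi_i$ in $\fs(A_i,A_i)$, so that $\xi_i\in\fu(A_i,A_i)$. The component deleted from $\xi_0$ has the form $0\oplus\xi''$. We accordingly delete $\xi''\oplus0$ from $\xi_p$, and this matrix preserves $\phi W_{A_0}=W_{A_p}$. By \eqref{eq:stab}, the congruences \eqref{eq:lin} still hold.
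\end{proof}

\subsection{Proof of Theorems \ref{thm:X} and \ref{thm:Y}}

Independence of $N\ge k$ is Lemma \ref{lem:stable}, and the actions were defined in Section \ref{sec:action}. Let $N\ge1$. By Proposition \ref{prop:reduce} and Theorem \ref{thm:cells}, each variety $Z$ among $X_\theta$, $Y_\eta$ and $Y^*_\eta$ has a finite affine paving. The cells, their dimensions and their $t$-degrees do not depend on the field. Hence, over $\bC$, the odd Borel--Moore homology of $Z$ vanishes, and the value of $\Hilb(Z)$ at a prime power $q$ is $\#Z$.

\begin{proof}[Proof of Theorem \ref{thm:Y}]
Compare \eqref{eq:inv} with Proposition \ref{prop:count}. We find first that $\Phi$ is the value of $\Frob(X_{n,k,N})$ at $q$, and then that
\[
\langle h_\eta,\Frob(Y_{n,k,N})\rangle=\Hilb(Y^*_\eta)=q^{-d\binom{k-1}{2}}\big\langle h_\eta,\ s_{(d^{k-1})}^\perp\Frob(X_{n,k,N})\big\rangle .
\]
This holds for every prime power, hence identically in $q$. The $h_\eta$ span the symmetric functions of degree $n$, so (a) follows.

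For (b), we list the cells of $Y^*_\eta$. Let $\eta$ have $\ell$ parts, so that $p=\ell+1$. In an admissible chain, write $B=A_\ell=S(c_1+\tau_0,\dots,c_k+\tau_{k-1})$ with integers $\tau_r$. The step sizes give $|\tau|=n$, and the marking says that all $\tau_r\ge1$. Conversely, these two conditions force $\tau_r\le m$, that is, $B\supset A_p$. So the admissible chains are exactly the $\tau$-paths with $|\tau|=n$, together with a weak labeling $f$ of content $\eta$.

In the notation of Lemma \ref{lem:dimY} we have $A_p=B'+dk$, so $\kappa_p=[B,B']$. By Theorem \ref{thm:cells} and that lemma, the cell of $f$ has dimension
\[
D(f)+[B,B]-[B,B']=\delta_Y-\tdinv'(f),
\]
and its $t$-degree is $|c|$. By Theorem \ref{thm:Delta} and Lemma \ref{lem:omega}, $\Hilb(Y^*_\eta)$ is the coefficient of $x^\eta$ in $q^{\delta_Y}(\omega\Delta'_{e_{k-1}}e_n)(q^{-1},t)$. Therefore
\[
\Frob(Y_{n,k,N})=q^{\delta_Y}\,(\omega\Delta'_{e_{k-1}}e_n)(q^{-1},t).
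\]
The left side is a polynomial in $q$ with nonzero constant term, because the locus $\Lambda_0=V$ is a nonempty projective variety. So $\delta_Y$ is the degree in $q$ of $\Delta'_{e_{k-1}}e_n$, and the right side is $\rev_q\,\omega(\Delta'_{e_{k-1}}e_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
The admissible chains for $X_\theta$ are the $(m^k)$-paths with a weak labeling $f$ of content $\theta$. For $\theta=(1^K)$ these are the $(K,k)$ parking functions, which proves (a). By Theorem \ref{thm:cells} and Lemma \ref{lem:dimX}, the cell of $f$ has dimension $D(f)=\delta_X-\dinv'(f)$. Now \eqref{eq:inv}, Theorem \ref{thm:shuffle} and Lemma \ref{lem:omega} give
\[
\Frob(X_{n,k,N})=q^{\delta_X}\,\big(\omega(E_{K,k}\cdot1)\big)(q^{-1},t).
\]
As before, the constant term in $q$ is nonzero, so this equals $\rev_q\,\omega(E_{K,k}\cdot1)$.
\end{proof}

\begin{rmk}
We have $\delta_X-\delta_Y=d\binom{k-1}{2}$. The two character formulas and Theorem \ref{thm:Y}(a) therefore recover the identity $\Delta'_{e_{k-1}}e_n=s_{(k-1)^{n-k}}^\perp(E_{K,k}\cdot1)$ of \cite{GGG1}, which was an input to the original proof.
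\end{rmk}

\end{document}
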